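\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Lmax}{L_{\max}}
\newcommand{\Lmed}{L_{\mathrm{med}}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[The optimal Sobolev index for the (ZKB) equation]
{The optimal Sobolev index for the Zakharov-Kuznetsov-Burgers (ZKB) equation in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the Zakharov-Kuznetsov-Burgers equation (ZKB) is locally well-posed in $H^s(\R^2)$ for all $s\geq-\frac34$, and globally well-posed in the anisotropic spaces $H^{s_1,s_2}(\R^2)$ for all $s_1\geq-\frac34$, $s_2\geq0$. The index $-\frac34$ is optimal: norm inflation occurs for every smaller one.
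\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the Cauchy problem for the Zakharov-Kuznetsov-Burgers equation (ZKB) in $\R^2$:
\begin{equation}\label{ZKB}
\left\{\begin{array}{l}
\partial_tu+\partial_x\Delta u-u_{xx}-\kappa u_{yy}+uu_x=0,\\
u(0,x,y)=\phi(x,y),
\end{array}\right.
\end{equation}
where $u$ is real and $\kappa\geq0$ is fixed. Without the viscous terms, this is the Zakharov-Kuznetsov equation (ZK):
\begin{equation}\label{ZK}
\partial_tu+\partial_x\Delta u+uu_x=0.
\end{equation}
Equation (\ref{ZK}) describes ion-acoustic waves in a magnetized plasma \cite{ZK}, and (\ref{ZKB}) takes their damping into account. For $\kappa=1$ the viscosity is isotropic. The hardest case is $\kappa=0$, where it acts only along the magnetic field.

For (ZK), well-posedness in $H^s(\R^2)$ was obtained by Faminskii \cite{Fa} for $s=1$, by Linares-Pastor \cite{LP} for $s>\frac34$, by Gr\"unrock-Herr \cite{GH} and Molinet-Pilod \cite{MP} for $s>\frac12$, and by Kinoshita \cite{Ki} for $s>-\frac14$. Kinoshita also showed that the flow map is not $C^2$ below $-\frac14$.

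Molinet-Ribaud \cite{MR} found that dissipation lowers such thresholds if one builds the spaces of Bourgain \cite{Bo} on the full linear symbol. In this way they solved the KdV-Burgers equation for $s>-1$, and Molinet-Vento \cite{MV} reached $s=-1$. Kojok \cite{Ko} carried the idea to the plane, with a dissipation in $x$ only, and treated the KP-Burgers II equation in $H^{s_1,s_2}$ for $s_1>-\frac12$, $s_2\geq0$. For (\ref{ZKB}) with $\kappa=0$, Hirayama \cite{Hi} proved local well-posedness in $H^s$ and global well-posedness in $H^{s,0}$, both for $s>-\frac12$. To our knowledge these are the best results so far, and the optimal index was not known.

Here we prove that this index is $-\frac34$. The problem is well-posed for $s\geq-\frac34$, endpoint included, and for $s<-\frac34$ the flow map is not even continuous. Our solutions are global, except possibly when $\kappa=0$ and the data lie only in $H^s$ with $-\frac34\leq s\leq-\frac12$. We leave global existence open in that case.

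As in \cite{Ko}, we measure the dispersive modulation and the damping $\xi^2$ with a single weight. Interactions which are weakly damped are then also weakly forced, since the nonlinearity is an $x$-derivative. To reach the endpoint we combine this weight with the $L^\infty_tL^2$ norm, in the spirit of \cite{MV2}, and we weaken it at large modulations, in the spirit of \cite{BT}. The symmetric frequency variables come from \cite{GH}. The use of a Loomis-Whitney inequality for (ZK), the factorization of the transversality determinant and the role of its zeros are due to Kinoshita \cite{Ki}. We use the global form of that inequality proved by Duncan \cite{Du}. Norm inflation is obtained by weakly nonlinear geometric optics (see \cite{CDS} for Schr\"odinger equations), applied to degenerate resonant triads with one small frequency.

Section \ref{Not} contains the function spaces and the statements, and Section \ref{Lin} the linear estimates. Section \ref{Mul} collects the multilinear tools, from which the bilinear estimate is derived in Section \ref{Bil}. Well-posedness is proved in Section \ref{Exi} and ill-posedness in Section \ref{Ill}. We point out that $-\frac34$ is not a scaling index: the critical index of (\ref{ZK}) is $-1$.

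\section{Notations and main results}\label{Not}
We write $X\lesssim Y$ for $X\leq CY$, and $X\sim Y$ if also $Y\lesssim X$. We set $\jb{\cdot}=1+|\cdot|$ and $k=(\xi,\eta)$. The Fourier transforms in space and in space-time are $\hat u(t,k)$ and $\tilde u(\tau,k)$. A norm without subscript is an $L^2$ norm in all the variables. The spaces $H^s$ and $H^{s_1,s_2}$ consist of real distributions, with norms $\|\jb k^s\hat\phi\|$ and $\|\jb\xi^{s_1}\jb\eta^{s_2}\hat\phi\|$. The linear part of (\ref{ZKB}) has symbol $i\sigma+d(k)$, where
$$\sigma=\tau-\omega(k),\qquad\omega(k)=\xi|k|^2,\qquad d(k)=\xi^2+\kappa\eta^2.$$

The letters $L,M,N$ denote elements of $\{1,2,4,\dots\}$, and $P_N$ is the Fourier projection on $\{N\leq\jb k<2N\}$. Fix an even $\varphi\in C_0^\infty(]-2,2[)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $[-1,1]$. Given a parameter $\lambda\geq1$, let $Q_{\leq L}$ be the multiplier with symbol $\varphi(\sigma/L)\mathbf 1_{\{d(k)+\lambda\leq L\}}$, and let $Q_L=Q_{\leq L}-Q_{\leq L/2}$. On the support of the symbol of $Q_L$,
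\begin{equation}\label{shell}
L/2\leq|i\sigma+d(k)+\lambda|\leq3L,\qquad|\sigma|\leq2L,\qquad\xi^2\leq d(k)\leq L.
\end{equation}
Fix $0<\beta\leq10^{-3}$, put $\varrho_N(L)=L^{1/2}\jb{L/N^2}^{-\beta}$, and define
$$\|u\|_{S_N}=\|u\|_{L^\infty_tL^2}+\sup_L\varrho_N(L)\|Q_Lu\|,\qquad\|u\|_S^2=\sum_N\|P_Nu\|_{S_N}^2.$$
Constants may depend on $\beta$, but not on $\lambda$.

For $K\geq1$, let $m_K(k)=(K+n(k))^{-3/4}$, where $n(k)=|k|$ when we work in $H^s$ and $n(k)=|\xi|$ when we work in $H^{s_1,s_2}$. A weight $m$ is called \emph{$K$-admissible} if $m/m_K$ is a finite product of factors $\jb{\gamma k}^r$, $\jb{\gamma\xi}^r$, $\jb{\gamma\eta}^r$, each with its own $\gamma,r\geq0$. For such a weight we always take $\lambda=K^{75}$, and we set $\|u\|_{S^m}=\|m(D)u\|_S$.

With $W(t)=\exp t(i\omega(D)-d(D)-\lambda)$, define
$$\cW\phi(t)=\mathbf 1_{\{t\geq0\}}W(t)\phi,\qquad\cR F(t)=\int_{-\infty}^tW(t-t')F(t')\,dt'.$$
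Choose a real $\psi\in C_0^\infty(\R)$ with $\psi(t)=e^t$ on $[0,1]$. We will solve
\begin{equation}\label{Duh}
v=\cW\phi-\tfrac12\cR\partial_x\big(\psi(\lambda t)v^2\big).
\end{equation}

\begin{rem}\label{sense}
If $v$ solves (\ref{Duh}) and vanishes for $t<0$, then $u=e^{\lambda t}v$ solves (\ref{ZKB}) on $[0,1/\lambda]$. At negative regularity, $uu_x$ stands for the limit in the sense of distributions of $\frac12\partial_x(\sum_{N'\leq N}P_{N'}u)^2$ as $N\to\infty$.
\end{rem}

Our results are the following.

\begin{theorem}\label{Th1}
For each $\phi\in H^\infty$, problem (\ref{ZKB}) has a unique solution $\Phi(\phi)\in C(\R_+;H^\infty)$. Let $H$ be $H^s$ with $s\geq-\frac34$, or $H^{s_1,s_2}$ with $s_1\geq-\frac34$ and $s_2\geq0$.

(i) For each $\phi\in H$ there are a neighborhood $\mathcal O$ of $\phi$ and $T>0$ such that $\Phi$ has a unique continuous extension from $\mathcal O$ into $C([0,T];H)$. This extension is real analytic and its values solve (\ref{ZKB}). If $s>-\frac34$ (resp. $s_1>-\frac34$), then $T$ depends only on a bound for $\|\phi\|_H$.

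(ii) One can take $\mathcal O=H$ and any $T>0$ in each of the following cases: $H=H^{s_1,s_2}$; $H=H^s$ and $\kappa>0$; $H=H^s$ and $s>-\frac12$.
\end{theorem}

\begin{theorem}\label{Th2}
Let $s<-\frac34$. There are real Schwartz functions $\phi_n$ and times $t_n\to0^+$ such that
$$\|\phi_n\|_{H^{s,0}}\to0,\qquad\|\Phi(\phi_n)(t_n)\|_{H^s}\to\infty.$$
Since $\|\cdot\|_{H^s}\leq\|\cdot\|_{H^{s,0}}$, the flow map is discontinuous at the origin in both $H^s$ and $H^{s,0}$, on every time interval.
\end{theorem}

\section{Linear estimates in $S$}\label{Lin}
Up to conjugation by the unitary group $U(t)=e^{it\omega(D)}$, the operator $Q_{\leq L}$ is a convolution in time followed by a projection in space. Hence it is uniformly bounded on $L^\infty_tL^2$. We also have
$$\|Q_Lu\|_{L^\infty_tL^2}\lesssim L^{1/2}\|Q_Lu\|,\qquad\sum_L\|Q_Lu\|\lesssim\|u\|_{S_N}.$$

\begin{proposition}\label{ProLin}
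The following estimates hold:
\begin{gather}
\|\cW\phi\|_S\lesssim\|\phi\|,\qquad\|\psi(\lambda t)u\|_S\lesssim\|u\|_S,\label{lin1}\\
\|\cR F\|_S\lesssim\lambda^{-1/2}\|F\|,\qquad\|\cR\partial_xu\|_S+\sqrt\kappa\,\|\cR\partial_yu\|_S\lesssim\|u\|_S.\label{lin2}
\end{gather}
\end{proposition}

\begin{proof}
It suffices to consider one frequency $N$. The transform of $\cW\phi$ is $\hat\phi/(i\sigma+d+\lambda)$, so $\|Q_L\cW\phi\|\lesssim L^{-1/2}\|\phi\|$ by (\ref{shell}). This gives the first estimate.

A shift of $\sigma$ by $\tau_0$ changes $|i\sigma+d+\lambda|$ by a factor at most $B=\jb{\tau_0/\lambda}$. Therefore
$$\|Q_L(e^{i\tau_0t}u)\|\leq\sum_{L'\gtrsim L/B}\|Q_{L'}u\|\lesssim B^{1/2}\varrho_N(L)^{-1}\|u\|_{S_N},$$
and the second estimate follows by Fourier inversion of $\psi$.

Finally, $\cR$ has symbol $(i\sigma+d+\lambda)^{-1}$, whence
$$\|\cR F\|_{S_N}\lesssim\sum_{L\geq\lambda}L^{-1/2}\|Q_LF\|.$$
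Together with (\ref{shell}), this gives (\ref{lin2}).
\end{proof}

We call $w=P_Nw$ a \emph{test function of frequency $N$} in either of two cases.
\begin{itemize}
\item[(T1)] For some $L$, $\tilde w$ is supported in the set (\ref{shell}) and $\|w\|\leq\varrho_N(L)/L$.
\item[(T2)] $\hat w(t,k)=\mathbf 1_{\{t\leq t_0\}}e^{(t-t_0)(i\omega+d+\lambda)}\hat g(k)$, with $t_0\in\R$ and $\|g\|\leq1$.
\end{itemize}

\begin{lemma}\label{test}
If $F=P_NF\in L^2(\R^3)$, then $\|\cR F\|_{S_N}\lesssim\sup_w|\int Fw|$, where $w$ ranges over the test functions of frequency $N$. Each of them satisfies
\begin{equation}\label{test1}
\|w\|_{L^\infty_tL^2}+\sup_LL^{1/2}\|Q_Lw\|\lesssim1,
\end{equation}
and those of type (T2) satisfy
\begin{equation}\label{test2}
|\widehat{Q_Lw}(t,k)|\lesssim\jb{L(t-t_0)}^{-4}|\hat g(k)|.
\end{equation}
\end{lemma}

\begin{proof}
Recall that $\omega$ is odd and $d$ is even. By duality, type (T1) controls $\varrho_N(L)\|Q_L\cR F\|$, while for type (T2) we have $\int Fw=\int\cR F(t_0)g$. The bound (\ref{test1}) is clear for (T1). For (T2), the symbol of $Q_L$ divided by $i\sigma-d-\lambda$ is supported in $|\sigma|\leq2L$, and its $j$-th derivative in $\sigma$ is $O(L^{-1-j})$. This proves (\ref{test2}), and hence (\ref{test1}).
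\end{proof}

\section{Strichartz and multilinear estimates for the ZK equation}\label{Mul}
We use the linear coordinates $a=\xi+\eta/\sqrt3$, $b=\xi-\eta/\sqrt3$, in which $\omega=\frac12(a^3+b^3)$. On $\Sigma=\{k_1+k_2+k_3=0\}$, with measure $dk_1dk_2$, we define
$$\Omega=\sum_j\omega(k_j),\qquad A=\xi_1\eta_2-\xi_2\eta_1,\qquad G=\sum_ja_jb_j=\sum_j\big(\xi_j^2-\tfrac13\eta_j^2\big).$$
Note that $|A|=|\det(k_j,k_l)|\sim|a_jb_l-a_lb_j|$ for all $j\neq l$.

Let $\{i,j,l\}=\{1,2,3\}$. When $k_i$ is fixed, we parametrize $\Sigma$ by $\bar k=\frac12(k_j-k_l)$, with coordinates $(\bar a,\bar b)$. Then
\begin{equation}\label{quad}
\Omega=\tfrac34\omega(k_i)-\tfrac32(a_i\bar a^2+b_i\bar b^2),\qquad G=2\bar a\bar b+\tfrac32a_ib_i.
\end{equation}
With respect to $(\bar a,\bar b)$, the gradient of $\Omega$ has length $3V_i$ and the Jacobian of $(\Omega,G)$ is $-6J_i$, where
\begin{align}
V_i&=|(a_i\bar a,b_i\bar b)|=\tfrac12|(a_j^2-a_l^2,b_j^2-b_l^2)|,\label{V}\\
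J_i&=a_i\bar a^2-b_i\bar b^2=\tfrac14(a_i^3-b_i^3)-(a_1a_2a_3-b_1b_2b_3).\label{J}
\end{align}

\begin{lemma}
Let $v_j=\nabla\omega(k_j)$. On $\Sigma$ we have
\begin{gather}
|\det(v_1-v_3,v_2-v_3)|\sim|AG|,\label{det}\\
\max|\xi_j|\,\max|k_j|\,\min|k_j|\lesssim|\Omega|+|A|\max|k_j|,\label{col}\\
\max|k_j|^3\lesssim|G|^{3/2}+\max|J_j|.\label{jac}
\end{gather}
\end{lemma}

\begin{proof}
We have $(a_1^2-a_3^2)(b_2^2-b_3^2)=a_2b_1(G+3a_1b_2)$. Subtracting the same identity with $1$ and $2$ exchanged, we get $(a_2b_1-a_1b_2)G$. This proves (\ref{det}).

For (\ref{col}), let $k_3$ be the shortest vector, so that $-2k_1\cdot k_2\geq\max|k_j|^2$. The identity
$$\Omega=3\xi_3\,k_1\cdot k_2+(\eta_1-\eta_2)A$$
bounds $|\xi_3|\max|k_j|^2$ by the right side of (\ref{col}). We conclude with $|\xi_jk_3-\xi_3k_j|\leq|A|$.

Suppose that all the $J_j$ vanish. Summing (\ref{J}) over $i$ gives $a_1a_2a_3=b_1b_2b_3$, and then $a_j=b_j$ for all $j$. If also $G=0$, all the $k_j$ vanish. So (\ref{jac}) follows by homogeneity.
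\end{proof}

In the rest of this section, $f_j\in L^2(\R^3)$ is nonnegative and supported in $\{|\sigma|\leq10L_j\}$. We denote by $\Lmed$ and $\Lmax$ the median and the maximum of $L_1,L_2,L_3$. For $E\subset\Sigma$ we put
$$I(E)=\int_E\int_{\tau_1+\tau_2+\tau_3=0}\prod_jf_j(\tau_j,k_j),\qquad\Pi=\prod_jL_j^{1/2}\|f_j\|.$$
Since $\sigma_1+\sigma_2+\sigma_3=-\Omega$, only the set $|\Omega|\leq30\Lmax$ contributes.

\begin{lemma}\label{Str}
We have $I(\Sigma)\lesssim\Lmax^{-1/2}\Lmed^{-1/6}\Pi$.
\end{lemma}

\begin{proof}
In the variables dual to $(a,b)$, the kernel of $U(t)$ is a product of two Airy kernels, hence is $O(|t|^{-2/3})$. The $TT^*$ argument gives $\|U(t)\phi\|_{L^5(\R^3)}\lesssim\|\phi\|$. If $\tilde u_j=f_j$, it follows that $\|u_j\|_{L^5}\lesssim L_j^{1/2}\|f_j\|$, and by interpolation $\|u_j\|_{L^{10/3}}\lesssim L_j^{1/3}\|f_j\|$. We apply H\"older's inequality with exponents $5,\frac{10}3,2$, in increasing order of the $L_j$.
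\end{proof}

\begin{lemma}\label{CS}
(i) Suppose that $V_i\geq V$ on $E$, and that for one of the $f_j$ the variable $k$ is confined to a square of side $r$. Then $I(E)\lesssim(r/(VL_i))^{1/2}\Pi$.

(ii) If $|J_i|\geq J$ and $|G|\leq\Gamma$ on $E$, then $I(E)\lesssim(\Gamma/(JL_i))^{1/2}\Pi$.
\end{lemma}

\begin{proof}
Suppose that, for every $k_i$ and every interval of length $\ell$, the set of $\bar k$ for which the triple is in $E$ and $\Omega$ is in the interval has measure at most $B\ell$. Then, for fixed $(\tau_i,k_i)$, the remaining variables range over a set of measure $O(BL_jL_l)$. The Cauchy-Schwarz inequality gives $I(E)\lesssim(B/L_i)^{1/2}\Pi$.

In (i), by almost orthogonality we may assume that all three $k_j$ lie in squares of side $r$. At each point of $E$, one of $|\partial_{\bar a}\Omega|$, $|\partial_{\bar b}\Omega|$ exceeds $V$. Since $\Omega$ is quadratic, Fubini's theorem gives $B\lesssim r/V$.

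In (ii), by B\'ezout's theorem the map $\bar k\mapsto(\Omega,G)$ is at most four-to-one where $J_i\neq0$. The area formula gives $B\lesssim\Gamma/J$.
\end{proof}

We next use the following case of Duncan's theorem \cite{Du}. Let $B_j:\R^n\to\R^{n_j}$ be polynomial maps, and let $p_j\in\,]0,1]$ satisfy $\sum p_jn_j=n$. Let $\mathrm{BL}(x)\in\,]0,\infty]$ be the best constant in the Brascamp-Lieb inequality
$$\int_{\R^n}\prod_jF_j(dB_j(x)h)^{p_j}\,dh\leq\mathrm{BL}(x)\prod_j\Big(\int F_j\Big)^{p_j},\qquad F_j\geq0.$$
Then, with $C$ depending only on the dimensions, exponents and degrees,
\begin{equation}\label{Dun}
\int_{\R^n}\prod_jF_j(B_j(x))^{p_j}\frac{dx}{\mathrm{BL}(x)}\leq C\prod_j\Big(\int F_j\Big)^{p_j}.
\end{equation}

\begin{lemma}\label{LW}
If $|AG|\geq B$ on $E$, then $I(E)\lesssim B^{-1/2}\Pi$.
\end{lemma}

\begin{proof}
We apply (\ref{Dun}) on $\Sigma\simeq\R^4$ to the maps $k_1,k_2,k_3,\Omega$, with exponents $\frac12,\frac12,\frac12,1$. Put $e_j=v_j-v_3$. We claim that, for $g_j,F\geq0$,
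\begin{multline*}
\int g_1(h_1)g_2(h_2)g_3(-h_1-h_2)F(e_1\cdot h_1+e_2\cdot h_2)\,dh_1dh_2\\
\leq|\det(e_1,e_2)|^{-1/2}\|F\|_{L^1}\prod_j\|g_j\|.
\end{multline*}
A linear change of variables in $\R^2$ reduces this to the case where $(e_1,e_2)$ is the canonical basis. Write $h_1=(z_1,z_1+z_2)$ and $h_2=(z_3-z_1,c-z_1)$. The argument of $F$ is $c$, and for fixed $c$ the claim is the classical Loomis-Whitney inequality in $(z_1,z_2,z_3)$.

By (\ref{det}) and (\ref{Dun}), we deduce
$$\int_\Sigma|AG|^{1/2}F(\Omega)\prod_jg_j(k_j)\lesssim\|F\|_{L^1}\prod_j\|g_j\|.$$
Take $g_j(k)=f_j(\sigma_j+\omega(k),k)$, and let $F$ be an approximate identity centered at $-\sigma_1-\sigma_2-\sigma_3$. We integrate over $|\sigma_j|\leq10L_j$, and conclude by the Cauchy-Schwarz inequality and Fatou's lemma.
\end{proof}

\section{Bilinear estimates}\label{Bil}
Let $N_1,N_2\geq N_3$, and write $N=\max(N_1,N_2)$ and $M=N_3$. The integrals below vanish unless $N_1\sim N_2$. We set
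$$\Theta=N^{-3/2}M^{-1/4},\qquad z=\frac{M^3}{N^2},\qquad L_*=\max(L_1,L_2),\qquad\theta=\max_j\frac{|\xi_j|}{\jb{k_j}}.$$
For a large absolute constant $C_1$, we define
$$\zeta_M(k)=\mathbf 1_{\{C_1^{-1}NM\leq|ab|\leq C_1NM\}}+\min(z,z^{-1})^{1/36}+(M/N)^{1/4}.$$
This weight will allow us to sum over $M$ at the endpoint, because
\begin{equation}\label{zeta}
\sum_{M\leq N}\zeta_M(k)^2\lesssim1.
\end{equation}

\begin{proposition}\label{block}
Let $f_j\geq0$ be supported in $\{N_j\leq\jb k<2N_j,\ |\sigma|\leq10L_j\}$. Let $1\leq L_0\leq\Lmed$, and suppose that $\xi^2\leq L_0$ on the supports of two of the $f_j$. Put
$$\delta(L)=\frac{\min(L_0,N^2)}{\max(L,N^2)}.$$
Let $\mathbf e=1$ if $L_*<L_3$ and $N\leq L_3\leq N^3$, and $\mathbf e=0$ otherwise. Denote by $I_\theta$ the integral $I(\Sigma)$ with the additional factor $\theta$. Then
\begin{align}
I_\theta&\lesssim\Theta\Big[\Big(\frac NM\Big)^2\delta(\Lmax)^{1/24}+M^{-1/4}\mathbf e\Big]\Pi,\label{ba}\\
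I_\theta&\lesssim\Theta\Big[\frac{\|\zeta_Mf_j\|}{\|f_j\|}\,\delta(L_*)^{1/24}+M^{-1/4}\mathbf e\Big]\Pi,\qquad j=1,2.\label{bb}
\end{align}
\end{proposition}

\begin{proof}
We normalize $\Pi=1$. If $M/N$ is small, then $V_1,V_2\gtrsim N^2$ by (\ref{V}), and Lemma \ref{CS}(i) gives
\begin{equation}\label{hl}
I(\Sigma)\lesssim M^{1/2}N^{-1}L_*^{-1/2}.
\end{equation}
We divide $\Sigma$ into two regions, by means of a large constant $C_0$.

\medskip\noindent
{\bf Case 1}: $N|\xi_3|>C_0M\max|\xi_j|$. Here both $M$ and $\max|\xi_j|$ are $O(N/C_0)$, and $\theta\lesssim|\xi_3|/M$. From
$$\Omega=\xi_1(|k_1|^2-|k_2|^2)+\xi_3(|k_3|^2-|k_2|^2)$$
we get $|\Omega|\sim N^2|\xi_3|$. Hence $|\xi_3|\lesssim\nu_0:=\min(M,\Lmax/N^2)$. By (\ref{hl}), the contribution of this region is at most
\begin{equation}\label{c1a}
C\nu_0M^{-1/2}N^{-1}L_*^{-1/2}.
\end{equation}
Moreover, for $i=3$ we have $|\bar a|\sim|\bar b|\sim N$, so that $V_3\gtrsim N|\xi_3|$. We apply Lemma \ref{CS}(i) to the sets $|\xi_3|\sim\nu$ and sum over $\nu\in2^{\mathbb Z}$, $\nu\lesssim\nu_0$. This gives the second bound
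\begin{equation}\label{c1b}
C\nu_0^{1/2}(MNL_3)^{-1/2}.
\end{equation}
If $\mathbf e=1$, (\ref{c1b}) is $O(\Theta M^{-1/4})$. If $\mathbf e=0$, we use (\ref{c1a}) when $L_3\leq L_*$ or $\Lmax<N$, and (\ref{c1b}) when $L_3=\Lmax>N^3$. In each case the contribution is bounded by a constant times
$$N^{-2}\min\big(1,(N^3/\Lmax)^{1/2}\big)\leq N^{-7/4}\max(\Lmax,N^2)^{-1/24}.$$
The right side is at most $\Theta(M/N)^{1/4}\delta(\Lmax)^{1/24}$, which suffices for both (\ref{ba}) and (\ref{bb}).

\medskip\noindent
{\bf Case 2}: $N|\xi_3|\leq C_0M\max|\xi_j|$. For $\mu\in2^{\mathbb Z}$, let $E_\mu$ be the part of this region where $\mu\leq\max|\xi_j|<2\mu$, and put $p=\mu/N$. On $E_\mu$ we have $\theta\lesssim p$, and only the values $\mu^2\lesssim\min(L_0,N^2)$ occur. We will prove
\begin{align}
pI(E_\mu)&\lesssim\Theta\,(N/M)^2\,(p\mu^2/\Lmax)^{1/12},\label{ga}\\
pI(E_\mu)&\lesssim\Theta\,\frac{\|\zeta_Mf_j\|}{\|f_j\|}\,(p\mu^2/L_*)^{1/12},\qquad j=1,2.\label{gb}
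\end{align}
This is enough, since for $L\geq L_0$
$$\sum_\mu(p\mu^2/L)^{1/12}\lesssim\min(1,L_0/N^2)^{1/8}(N^2/L)^{1/12}\leq\delta(L)^{1/24}.$$

Choose constants $1\gg c_0\gg c_1\gg c_2>0$. When $M\geq2$ we have $|k_j|\sim N_j$, and we split $E_\mu$ into
\begin{align*}
E^1&=E_\mu\cap\{|A|\leq c_0\mu M\},\\
E^2&=E_\mu\cap\{|A|>c_0\mu M,\ |G|>c_1NM\},\\
E^3&=E_\mu\cap\{|A|>c_0\mu M,\ |G|\leq c_1NM\}.
\end{align*}
By (\ref{col}), $I(E^1)=0$ unless $\Lmax\gtrsim\mu NM$. As $\Lmed\gtrsim\mu^2$, Lemmas \ref{Str} and \ref{LW} give respectively
\begin{equation}\label{E12}
pI(E^1)\lesssim\Theta p^{1/6}z^{-1/12},\qquad pI(E^2)\lesssim\Theta p^{1/2}z^{-1/4}.
\end{equation}
If $E^3$ contributes, the identity $\sum|k_j|^2=4\sum\xi_j^2-3G$ shows that $p\sim1$. By Lemma \ref{LW}, for every $\Gamma>0$,
\begin{equation}\label{E3}
I(E^3\cap\{|G|>\Gamma\})\lesssim(NM\Gamma)^{-1/2}.
\end{equation}

\medskip\noindent
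{\bf Case 2.1}: Proof of (\ref{ga}) when $\Lmax\geq c_2\mu M^3/N$. By Lemma \ref{Str},
$$pI(E_\mu)\lesssim p\mu^{-1/3}(\mu M^3/N)^{-5/12}\Lmax^{-1/12}=\Theta\,\frac NM\,(p\mu^2/\Lmax)^{1/12}.$$

\medskip\noindent
{\bf Case 2.2}: Proof of (\ref{ga}) when $\Lmax<c_2\mu M^3/N=c_2\mu^2z/p$. Since $\Lmax\gtrsim\max(1,\mu^2)\geq\mu$, we must have $M\geq2$. Also $I(E^1)=0$. By (\ref{E12}),
$$pI(E^2)\lesssim\Theta p^{5/12}z^{-1/6}(\mu^2/\Lmax)^{1/12},$$
which is acceptable because $z^{-1/6}\leq N/M$.

It remains to treat $E^3$, where we may assume $|\Omega|\leq30\Lmax\lesssim c_2M^3$. We first show that
\begin{equation}\label{Vlow}
V_i\gtrsim M^3/N,\qquad i=1,2,3.
\end{equation}
If $|\xi_i|\geq|k_i|/4$, then $M^3\lesssim|\omega(k_i)|\lesssim|\Omega|+NV_i$ by (\ref{quad}). Otherwise $|a_i|\sim|b_i|\sim|k_i|$, and $V_i\gtrsim|k_i||\bar k|\geq|A|\gtrsim NM$. This proves (\ref{Vlow}).

Let $r=(\Lmax/N)^{1/2}\lesssim c_2^{1/2}N$. By (\ref{jac}), the set $E^3\cap\{|G|\leq Nr\}$ is covered by three sets, on each of which $|J_i|\gtrsim N^3$ for a fixed $i$. Consider one of them. Tile the plane by squares of side $r$, and call a triple of squares $(R_1,R_2,R_3)$ active if its product meets this set.

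Fix $R_i$ and freeze $k_i$ at its center. Each active triple containing $R_i$ gives a disc of radius $r$ in the $\bar k$-plane on which
$$|\Omega|\lesssim N^2r,\qquad|G|\lesssim Nr,\qquad|J_i|\gtrsim N^3.$$
These discs have bounded overlap. By the area formula, as in Lemma \ref{CS}, their union has measure $O(r^2)$. So each $R_i$ belongs to $O(1)$ active triples. The same is true of each pair $(R_j,R_l)$, and the Cauchy-Schwarz inequality gives
$$\sum_{\text{active}}\prod_j\|\mathbf 1_{R_j}f_j\|\lesssim\prod_j\|f_j\|.$$
On each active triple we apply Lemma \ref{CS}(i), with (\ref{Vlow}) and the index of the largest modulation. Adding (\ref{E3}) with $\Gamma=Nr$, we obtain
$$I(E^3)\lesssim\Big(\frac{rN}{M^3\Lmax}\Big)^{1/2}+(N^2Mr)^{-1/2}\lesssim\Theta\Big(\frac NM\Big)^{5/4}\Big(\frac{N^2}{\Lmax}\Big)^{1/4}.$$
Since $p\sim1$, this completes the proof of (\ref{ga}).

\medskip\noindent
{\bf Case 2.3}: Proof of (\ref{gb}). If $M\geq c_2N$, then $\zeta_M\gtrsim1$ and (\ref{gb}) follows from (\ref{ga}). Let $M<c_2N$, and put $q=\mu^2/L_*\lesssim1$. Estimate (\ref{hl}) reads
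\begin{equation}\label{hl2}
pI(E_\mu)\lesssim\Theta z^{1/4}q^{1/2}.
\end{equation}
If $M=1$ this suffices, since $z=N^{-2}$ and $q^{1/24}\leq(pN)^{1/12}$.

Let $M\geq2$. We take geometric means of (\ref{E12}) and (\ref{hl2}). For $E^1$ we give (\ref{E12}) the weight $\frac23$ or $\frac56$, and for $E^2$ the weight $\frac13$ or $\frac23$, according as $z\leq1$ or $z>1$. This yields
$$pI(E^1\cup E^2)\lesssim\Theta(pq)^{1/12}\min(z,z^{-1})^{1/36}.$$

On $E^3$ we may assume by symmetry that $|a_1|\geq|b_1|$, so that $|a_1|\sim|a_2|\sim N$. Since $G=2a_1b_1+O(NM)$, all the $b_j$ are $O(M)$. Then $|A|\sim|a_1b_3-a_3b_1|$ gives $|b_3|\gtrsim c_0M$, while
$$G=a_1(b_1-b_2)+a_3(b_3-b_2)$$
gives $|b_1-b_2|\lesssim c_1M$. As $b_1+b_2=-b_3$, we find $|b_1|\sim|b_2|\sim M$. Hence $\zeta_M(k_1),\zeta_M(k_2)\geq1$ on $E^3$ if $C_1$ is large, and we may replace $f_j$ by $\zeta_Mf_j$.

Moreover $|J_1|,|J_2|\gtrsim N^3$ by (\ref{J}). Lemma \ref{CS}(ii) and (\ref{E3}), with $\Gamma=N(L_*/M)^{1/2}$, give the constant
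$$\Big(\frac{\Gamma}{N^3L_*}\Big)^{1/2}+(NM\Gamma)^{-1/2}\sim\Theta q^{1/4}.$$
This proves (\ref{gb}).
\end{proof}

We now sum over the modulations. For a measurable $\mathfrak p$ on $\Sigma$ with $|\mathfrak p|\leq\theta$, put
$$\mathcal T(u_1,u_2,u_3)=\int_\R\int_\Sigma\mathfrak p\,\prod_j\hat u_j(t,k_j)\,dt.$$

\begin{proposition}\label{dyad}
If $u_j=P_{N_j}u_j$ and $\|u_j\|_{S_{N_j}}\leq1$, then
\begin{equation}\label{da}
|\mathcal T(u_1,u_2,u_3)|\lesssim\Theta(N/M)^{1/3}.
\end{equation}
Moreover, given $u_1,u_2$, there are numbers $\alpha_M$ with $\sum\alpha_M^2\lesssim1$ such that
\begin{equation}\label{db}
|\mathcal T(u_1,u_2,w)|\lesssim\Theta\,\alpha_M
\end{equation}
for all $M\leq\min(N_1,N_2)$ and all test functions $w$ of frequency $M$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Removal of the smallest modulation. We expand $u_j=\sum Q_{L_j}u_j$. These series converge absolutely in $L^3_tL^2$, where $\mathcal T$ is bounded for fixed $N$. In each term, let $i$ be the first index at which the modulation is minimal. Fix the other two modulations $L_j,L_l$, and let $L=\min(L_j,L_l)$. The sum over $L_i$ produces $Q_{\leq L'}u_i$, with $L'=L$ or $L/2$.

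Choose $\chi\in\mathcal S(\R)$ with spectrum in $[-1,1]$ and $\int\chi^3=1$, and put $\chi_h(t)=\chi(Lt-h)$. We insert $1=\int\chi_h(t)^3dh$ and attach one factor $\chi_h$ to each function. We have
$$L^{1/2}\|\chi_hQ_{\leq L'}u_i\|\lesssim\|u_i\|_{L^\infty_tL^2},\qquad\int\|\chi_hv\|^2dh\lesssim\|v\|^2.$$
We apply Proposition \ref{block} to the moduli of the space-time transforms, and use the Cauchy-Schwarz inequality in $h$. It follows that each group of terms obeys (\ref{ba}) and (\ref{bb}) with $L_i=L_0=\Lmed=L$, and with $L_i^{1/2}\|f_i\|$ replaced by $\|u_i\|_{L^\infty_tL^2}$. In (\ref{bb}) we place $\zeta_M$ on an index $j\in\{1,2\}$, $j\neq i$, such that $L_j=L_*$. There are $O(1)$ groups for each pair $\Lmed\leq\Lmax$.

\medskip\noindent
{\bf Step 2.} Proof of (\ref{da}). The smaller of the first terms in the brackets of (\ref{ba}) and (\ref{bb}) is $O((N/M)^{1/4}\delta(\Lmax)^{1/192})$. Replacing $L^{1/2}$ by $\varrho$ in two factors costs at most $C(N/M)^{2\beta}\delta(\Lmax)^{-2\beta}$. Now $2\beta<\frac1{192}$, and any positive power of $\delta(\Lmax)$ has a bounded sum over $\Lmed\leq\Lmax$. There are $O(\log^2(2N))$ groups with $\mathbf e=1$, and the corresponding term of each is $O(\Theta M^{-1/4}N^{6\beta})$. This proves (\ref{da}).

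\medskip\noindent
{\bf Step 3.} Proof of (\ref{db}). Let $\epsilon(L)=\min(L/N^2,N^2/L)^{1/48}$, and set
$$\alpha_M=N^{-\beta/2}+\sum_{j=1,2}\sum_L\epsilon(L)\varrho_{N_j}(L)\|\zeta_M(D)Q_Lu_j\|.$$
By (\ref{zeta}) and Minkowski's inequality, $\sum_{M\leq N}\alpha_M^2\lesssim1$. We take $u_3=w$. By (\ref{test1}), the weights $\varrho$ now cost only $\jb{L_*/N^2}^{2\beta}$. There are three kinds of groups.

\smallskip
(a) $L_3\leq L_*$. Here $\mathbf e=0$, and the sum of $\delta(L_*)^{1/24-2\beta}$ over $\Lmed\leq L_*$ is $O(\epsilon(L_*))$. By (\ref{bb}), these groups contribute $O(\Theta\alpha_M)$.

\smallskip
(b) $L_3>L_*$ and $w$ is of type (T1). Then $\Lmed=L_*$ and only $O(1)$ values of $L_3$ occur, so the first term of (\ref{bb}) contributes $O(\Theta\alpha_M)$. When $\mathbf e=1$, the normalization of $w$ turns the second term into at most
$$M^{-1/4}\jb{L_3/N^2}^{2\beta}\jb{L_3/M^2}^{-\beta}\lesssim N^{-\beta},$$
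since $N\leq L_3\leq N^3$. Its sum over $L_*\leq N^3$ is $O(N^{-\beta/2})$.

\smallskip
(c) $L_3>L_*$ and $w$ is of type (T2). Here $L=L_*$. Fix $h$, and let $f_1,f_2,f_3$ be the moduli of the three transforms from Step 1. By (\ref{test2}),
$$f_3(\tau,k)\lesssim\jb{h-Lt_0}^{-2}L_3^{-1}|\hat g(k)|=:F_3(k).$$
Put $F_j=\int f_j\,d\tau$ for $j=1,2$. Then $I_\theta\lesssim\int_{|\Omega|\leq6L_3}\theta F_1F_2F_3$. The last integral is bounded by the integral $I_\theta$ associated with
$$f_j'=L_3^{-1}F_j\mathbf 1_{\{|\sigma|\leq L_3\}}\quad(j=1,2),\qquad f_3'=F_3\mathbf 1_{\{|\sigma|\leq8L_3\}}.$$
For $j=1,2$ we have $L_3^{1/2}\|f_j'\|\lesssim L^{1/2}\|f_j\|$, and the same with the weight $\zeta_M$. Also $L_3^{1/2}\|f_3'\|\lesssim\jb{h-Lt_0}^{-2}$, which is integrable in $h$. We apply (\ref{bb}) to the $f_j'$, with all three modulations equal to $L_3$ and with $L_0=L$. Then $\mathbf e=0$, and
$$\sum_{L_3>L}\Big(\frac{\min(L,N^2)}{\max(L_3,N^2)}\Big)^{1/24}\jb{L/N^2}^{2\beta}\lesssim\epsilon(L).$$
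So these groups also contribute $O(\Theta\alpha_M)$.
\end{proof}

\begin{proposition}\label{bil}
There is $C>0$ such that, for all $K\geq1$ and all $K$-admissible weights $m$,
$$\|\cR\partial_x(uv)\|_{S^m}\leq C\|u\|_{S^m}\|v\|_{S^m}.$$
Here the left side is defined by continuity from finite sums of dyadic pieces.
\end{proposition}

\begin{proof}
Let $k'$, $k''$ be the input frequencies and $k=k'+k''$. After conjugation by $m$, we must bound on $S$ a bilinear multiplier followed by $\cR$. Its symbol satisfies
\begin{equation}\label{sym}
\frac{|\xi|\,m(k)}{m(k')m(k'')}\lesssim\theta\jb k^{1/4}\jb{k'}^{3/4}\jb{k''}^{3/4}+\lambda^{1/100}\theta\jb k.
\end{equation}
To see this, note that $m/m_K$ is submultiplicative, so we may take $m=m_K$. If $n(k')\leq K$ or $n(k'')\leq K$, the symbol is $O(K^{3/4}|\xi|)$, and $K^{3/4}=\lambda^{1/100}$. Otherwise it is bounded by the first term. This is immediate for $n=|k|$. For $n=|\xi|$ the symbol is $O(|\xi|^{1/4}|\xi'\xi''|^{3/4})$, and we use $\theta\leq1$.

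We split the symbol according to (\ref{sym}), decompose dyadically, and use Lemma \ref{test}. Let $N$ and $M$ be the largest and the smallest of the three frequencies.

Consider the first part. If $M$ is an input frequency, the symbol is $O(\theta NM^{3/4})$ and (\ref{da}) gives the factor $(M/N)^{1/6}$. We sum over $M$ and then in $\ell^2$ over $N$. If $M$ is the output frequency, the symbol is $O(\theta/\Theta)$ and (\ref{db}) gives the factor $\alpha_M$. We sum in $\ell^2$ over $M$, and then over $N_1\sim N_2$ by the Cauchy-Schwarz inequality.

Consider the second part. If $N\geq\lambda^{1/8}$, (\ref{da}) gives the factor $\lambda^{1/100}N^{-1/6}\leq N^{-1/12}$, which is summable over all triples. If $N<\lambda^{1/8}$, Young's inequality bounds the bilinear multiplier from $L^\infty_tL^2\times L^2$ to $L^2$ by $C\lambda^{1/100}N^2$. By (\ref{lin2}) we get the factor $\lambda^{1/100-1/4}$, for $O(\log^3(2\lambda))$ triples.
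\end{proof}

\section{Proof of Theorem \ref{Th1}}\label{Exi}
\subsection{Existence result}\label{ex}
Let $m$ be $K$-admissible. Denote by $S^m_+$ the closed subspace of real $v\in S^m$ such that $v=0$ for $t<0$ and $m(D)v\in C(\R_+;L^2)$. The bilinear operator of Proposition \ref{bil} preserves $S^m_+$, since it does so on finite sums of dyadic pieces.

By (\ref{lin1}) and Proposition \ref{bil}, there is $\epsilon_0>0$, independent of $K$ and $m$, with the following property. If
\begin{equation}\label{small}
\|m(D)\phi\|<\epsilon_0,
\end{equation}
then the right side of (\ref{Duh}) is a contraction on a ball of $S^m_+$. The fixed point $v$ depends analytically on $\phi$, and $\|v\|_{S^m}\lesssim\|m(D)\phi\|$. By Remark \ref{sense}, it gives a solution of (\ref{ZKB}) on $[0,K^{-75}]$.

Let $\phi\in H$. By dominated convergence, $\|m_K(D)\phi\|<\epsilon_0$ for $K$ large. Away from the endpoint, $K$ depends only on a bound for $\|\phi\|_H$. As in \cite{MR,Ko}, we let the additional regularity enter with a small parameter. We take
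$$m=m_K\jb{\gamma k}^{s+3/4},\qquad\text{resp.}\qquad m=m_K\jb{\gamma\xi}^{s_1+3/4}\jb{\gamma\eta}^{s_2}.$$
This weight defines an equivalent norm on $H$, and for $\gamma>0$ small (\ref{small}) holds on a neighborhood $\mathcal O$ of $\phi$. We obtain an analytic map from $\mathcal O$ to $C([0,K^{-75}];H)$.

\subsection{Uniqueness}\label{un}
If $\phi\in H^\infty$ satisfies (\ref{small}), it still does so after we multiply $m$ by $\jb{\gamma k}^r$, for any $r$ and for $\gamma$ small. The Picard iterates are unchanged. Hence the solution is continuous with values in $H^\infty$. Two such solutions satisfy
\begin{equation}\label{en}
\frac d{dt}\|u\|^2\leq0,\qquad\frac d{dt}\|u-u'\|^2\leq\|\partial_xu'\|_{L^\infty}\|u-u'\|^2,
\end{equation}
so smooth solutions are unique. They are global, since $\|m_K(D)u(t)\|\leq K^{-3/4}\|\phi\|$ allows us to keep $K$ fixed. This defines $\Phi$. The map of Subsection \ref{ex} agrees with $\Phi$ on the dense set $\mathcal O\cap H^\infty$, and (i) follows.

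\subsection{Global existence}
We begin with a smoothing estimate. Let $\phi\in H^\infty$ satisfy (\ref{small}). By (\ref{lin2}) and Proposition \ref{bil}, the linear equation
$$v_1=\cR\partial_xv-\cR\partial_x(\psi(\lambda t)vv_1)$$
is solved by a Neumann series, and $\|v_1\|_{S^m}\lesssim\|v\|_{S^m}$. The solution is smooth, as in Subsection \ref{un}. The function $t\partial_xv$ solves the same linear Cauchy problem, so $v_1=t\partial_xv$ by the $L^2$ energy estimate. Therefore
\begin{equation}\label{smo}
\|m(D)\partial_xu(1/\lambda)\|\lesssim\lambda\|m(D)\phi\|.
\end{equation}
If $\kappa>0$, the same holds for $\sqrt\kappa\,\partial_yu$.

Now fix $\phi\in H$ and $T_1>0$. It suffices to find $t_0\geq0$ in the local existence interval such that, for smooth data near $\phi$, the solutions are uniformly bounded on $[t_0,T_1]$ in $L^2$, or in some $H^{s'}$ with $s'>-\frac34$ when $H=H^s$. Indeed, we then have $\|m_K(D)u(t)\|\leq\epsilon_0/2$ on this interval for a fixed $K$. This bound passes to the limit, so the local maps can be composed with the fixed time step $K^{-75}$.

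If $H\subset L^2$, the bound is (\ref{en}). If $H=H^{s_1,s_2}$ or $\kappa>0$, then (\ref{smo}) with $m=m_K$ bounds $u(1/\lambda)$ in $L^2$, and (\ref{en}) applies again.

There remains $H=H^s$ with $-\frac12<s<0$. Choose $s'\in\,]-\frac12,s[$ and $\beta<s'+\frac12$. The weight $m'=\jb k^{s'}\jb\xi^2$ is $1$-admissible. We claim that
\begin{equation}\label{Lip}
\|\partial_xv\|_{L^2([0,1];L^\infty)}\lesssim\|v\|_{S^{m'}}.
\end{equation}
Bernstein's inequality handles $P_1v$. The part of $P_Nv$ with $|\xi|\geq N/10$ has only modulations $L\gtrsim N^2$. By Bernstein's inequality it contributes $O(N^{-1-s'})\|v\|_{S^{m'}}$.

On the other part, $|a|\sim|b|\sim N$. The kernel of $U(t)$, smoothly localized to this region, is $O(\min(N^2,|Nt|^{-1}))$ by van der Corput's lemma. By the $TT^*$ argument, the localized group maps $L^2$ to $L^2([0,1];L^\infty)$ with norm $O((N^{-1}\log N)^{1/2})$. Thus, if $f$ has its spectrum in this part,
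$$\|f\|_{L^2([0,1];L^\infty)}\lesssim\sum_L\min\Big(\Big(\frac{L\log N}N\Big)^{1/2},N\Big)\|Q_Lf\|\lesssim N^{\beta-\frac12}(\log N)^2\|f\|_{S_N}.$$
Summing over $N$ gives (\ref{Lip}).

We apply (\ref{smo}) twice, with the weights $m_K\jb{k/K}^{s+3/4}\jb\xi^r$ for $r=0$ and $r=1$, and $K$ large each time. We find a small $t_0$ such that $\jb k^s\jb\xi^2\hat u(t_0)$ is uniformly bounded in $L^2$. Let $u'$ be the smooth solution of (\ref{ZKB}) whose value at $t_0$ is the part of $u(t_0)$ with $|k|>R$. Then $\|m'(D)u'(t_0)\|=O(R^{s'-s})$. For $R=R(T_1)$ large, Subsection \ref{ex} applies to $u'$ with the weight $m'$ on successive unit intervals up to $T_1$. Hence $u'$ is bounded in $H^{s'}$, and $\partial_xu'$ is bounded in $L^1([t_0,T_1];L^\infty)$ by (\ref{Lip}). By (\ref{en}), $u-u'$ is bounded in $L^2$. So $u$ is bounded in $H^{s'}$, which ends the proof. \hfill$\Box$

\section{Ill-posedness results for the ZKB equation}\label{Ill}
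We use two waves of size $N$ in frequency which feed a third one of size $\rho N$, with $\rho$ small. The third wave receives a fraction of order $\rho^{1/2}$ of the $L^2$ norm, so the $H^s$ norm is multiplied by about $\rho^{s+1/2}$. The condition $s<-\frac34$ lets this happen before the dissipation acts.

\subsection{A degenerate resonant triad}
For small $\alpha>0$, define $\rho>0$ by $\rho^3=\alpha(1-\alpha^2)/(1-9\alpha^2)$. In the coordinates $(a,b)$, put
$$k_1=(1-\alpha,-\rho(1+3\alpha)),\quad k_2=(-1-\alpha,-\rho(1-3\alpha)),\quad k_3=(2\alpha,2\rho).$$
These vectors sum to zero, and one checks that $\Omega=\frac32(a_1a_2a_3+b_1b_2b_3)=0$ and $G=0$. Moreover $\xi_1\sim-\xi_2\sim1$ and $\xi_3\sim|k_3|\sim\rho$. By (\ref{det}), there are a unit vector $e$ and $c\in\R$ such that
\begin{equation}\label{vel}
\nabla\omega(k_j)\cdot e=c,\qquad j=1,2,3.
\end{equation}
The harmonics $2k_j$ and $k_j-k_l$, $j\neq l$, are not resonant. Indeed, $\omega(2k_j)-2\omega(k_j)=6\omega(k_j)\neq0$, and
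$$\omega(k_j)-\omega(k_l)-\omega(k_j-k_l)=\tfrac32\big(a_ja_l(a_j-a_l)+b_jb_l(b_j-b_l)\big).$$
As $\alpha\to0$, this is $-3+o(1)$ for $(j,l)=(1,2)$, and $(12+o(1))\rho^3$ for $(j,l)=(1,3)$ and $(2,3)$.

\subsection{Proof of Theorem \ref{Th2}}
Fix a real $g\neq0$ with $\hat g\in C_0^\infty(\R^2)$. For $Y\in\R^2$, solve
$$\dot B_1=B_2B_3,\qquad\dot B_2=-B_1B_3,\qquad\dot B_3=B_1B_2,$$
with initial value $(g(Y),g(Y),0)$. The solution is global, since $B_1^2+B_2^2$ and $B_2^2+B_3^2$ are conserved. Each $B_j$ is a smoo function of $(t,g(Y))$ which vanishes with $g$, so it is Schwartz in $Y$. Fix $t_*>0$ with $B_3(t_*)\neq0$. None of these objects depends on $\rho$. For $\{i,j,l\}=\{1,2,3\}$, the amplitudes $Z_j=\sqrt{-1}\,|\xi_i\xi_l|^{-1/2}B_j$ satisfy
\begin{equation}\label{3w}
\partial_tZ_j+\sqrt{-1}\,\xi_j\overline{Z_iZ_l}=0.
\end{equation}

We now fix $\rho$ and let $N\to\infty$. Set
$$h=\frac{\log N}N,\qquad\varepsilon=N^{1+s}h^{1/4}\rho^{-5/8}.$$
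Since $s<-\frac34$, we have $\varepsilon\to0$. With $X=(x,y)$, the function $u(t,X)=N^2h\,v(N^3ht,NX)$ solves (\ref{ZKB}) if and only if
\begin{equation}\label{resc}
\partial_tv-ih^{-1}\omega(D)v+\frac{d(D)v}{\log N}+vv_x=0.
\end{equation}
Introduce the phases $\vartheta_j=k_j\cdot X+t\omega(k_j)/h$, whose sum is zero, and the slow variable
$$Y=\big(\varepsilon h^{1/2}(e\cdot X+ct/h),\ \varepsilon h\,e^\perp\cdot X\big).$$
We have $\|F(Y)\|_{L^2_X}=\Lambda\|F\|$, where $\Lambda=\varepsilon^{-1}h^{-3/4}$. Our first approximation is
$$v_0=2\,\mathrm{Re}\sum_jZ_j(t,Y)e^{i\vartheta_j}.$$

On a function $F(t,Y)e^{i(k\cdot X+t\varpi/h)}$, the operator $\partial_t-ih^{-1}\omega(D)$ acts on $F$ as $\partial_t$ plus a Fourier multiplier in $Y$. If $\nu$ is the variable dual to $Y$, its symbol is
$$ih^{-1}\big(\varpi+c\,q\cdot e-\omega(k+q)\big),\qquad q=\varepsilon h^{1/2}\nu_1e+\varepsilon h\nu_2e^\perp.$$
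For $(k,\varpi)=\pm(k_j,\omega(k_j))$, this symbol is $O(\varepsilon\jb\nu^3)$ by (\ref{vel}). In general it equals $ih^{-1}(\varpi-\omega(k))+O(h^{-1/2}\jb\nu^3)$.

In $v_0\partial_xv_0$, the terms where the derivative falls on an amplitude are $O(h^{1/2}\Lambda)$ in $L^2$. Among the others, those with phase $0$ cancel each other, and those with phases $\pm\vartheta_j$ cancel the terms $\partial_tZ_j$ by (\ref{3w}). What is left is a finite sum of terms $F(t,Y)e^{i(k\cdot X+t\varpi/h)}$, with $F$ Schwartz and with phases $\pm2\vartheta_j$ or $\vartheta_j-\vartheta_l$. For these, $\varpi\neq\omega(k)$. We define the real function
$$v_{\rm app}=v_0+\sum\frac{ih}{\varpi-\omega(k)}F(t,Y)e^{i(k\cdot X+t\varpi/h)}.$$
Uniformly on $[0,t_*]$, it solves (\ref{resc}) up to an error $O((\varepsilon+h^{1/2}+1/\log N)\Lambda)$ in $L^2$, and $\|\partial_xv_{\rm app}\|_{L^\infty}=O(1)$. The constants depend on $\rho$, but not on $N$.

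Let $v$ be the smooth solution of (\ref{resc}) with $v(0)=v_0(0)$. The $L^2$ energy estimate for $v-v_{\rm app}$ gives
$$\|v(t_*)-v_0(t_*)\|=o(\Lambda).$$
Hence, for $N$ large, the part of $v(t_*)$ with $|k|\leq2|k_3|$ has $L^2$ norm at least $\Lambda\|Z_3(t_*)\|\sim\Lambda$. On the other hand, $v(0)$ has its spectrum in $\{|\xi|\sim1\}$, and $\|v(0)\|\lesssim\rho^{-1/2}\Lambda$.

We return to $u$. Since $N^{1+s}h\Lambda=\rho^{5/8}$, we obtain, with constants independent of $\rho$,
$$\|u(0)\|_{H^{s,0}}\lesssim\rho^{1/8},\qquad\Big\|u\Big(\frac{t_*}{N^2\log N}\Big)\Big\|_{H^s}\gtrsim\rho^{s+5/8}\geq\rho^{-1/8}.$$
Theorem \ref{Th2} follows by taking a sequence $\rho\to0$ and, for each $\rho$, a large enough $N$. \hfill$\Box$

\end{document}
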